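\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Lieg}{\mathfrak g}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Multiplicity-free formal characters]{Multiplicity-free formal characters and $\lambda$-independence of algebraic monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

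\begin{document}

\begin{abstract}
We determine when two faithful, weight multiplicity-free representations of complex semisimple Lie algebras have the same formal character. This happens exactly when they are linked by equal-rank restrictions and three substitutions of rank at most $3$. No assumption is made on irreducibility, on the type, or on the shape of the set of weights, so the result extends the classification of rectangular representations by Hui and Lee. We apply it to the $\lambda$-independence of algebraic monodromy groups of regular compatible systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Multiplicity-free representations}
\subsubsection{}
Let $\psi$ be a faithful finite dimensional representation of a complex semisimple Lie algebra $\Lieg$. Its \emph{formal character} is the multiset $\Xi$ of its weights, up to linear isomorphism of the real vector space that they span.\medskip

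\noindent\textbf{Q1}. Which faithful representations $(\Lieg',\psi')$ have the same formal character as $(\Lieg,\psi)$?\medskip

Larsen and Pink settled the case where both representations are irreducible \cite[Theorem 4]{LP90}. For arbitrary representations, Hui found constraints on the type $A$ factors of $\Lieg'$ \cite{Hui13}. Hui and Lee answered Q1 when $\psi$ is \emph{rectangular} \cite[Theorem 1.1]{HL26}. This means that the weights have multiplicity one and form a product of sets
\[Z_d:=\{-d,-d+2,\dots,d\}.\]
Since then, Hui and Yu have treated irreducible $\psi$ with $\Lieg$ of type $A$ \cite[Theorem 1.2]{HY26}, and Lee has treated the half-spin representations \cite[Proposition 3.1]{Lee26}. Related case analyses appear in \cite{FW25}.

In each of the classifications just cited, $\Xi$ is the formal character of some irreducible representation. We remove this restriction. Call $\psi$ \emph{multiplicity-free} if all its weights have multiplicity one.\medskip

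\noindent\textbf{Q2}. Answer Q1 for every multiplicity-free $\psi$.

\subsubsection{}
We use $B_m,C_m$ for $m\geq1$ and $D_m$ for $m\geq 2$. Consider the following operations on $(\Lieg,\psi)$. In the last three, $\Lieg=\mathfrak h\times\mathfrak k$ and $\psi=\bigoplus_j\sigma_j\otimes\tau_j$ with each $\sigma_j$ an irreducible representation of $\mathfrak h$. The algebra $\mathfrak k$ and the $\tau_j$ are left unchanged.
\begin{enumerate}
\item[(M0)] Restrict $\psi$ to a semisimple subalgebra of the same rank.
\item[(M1)] If $\mathfrak h=A_1$ and every $\sigma_j$ has odd dimension, replace each $\Sym^{2r}(\Std)$ by $\Sym^r(\Std)\oplus\Sym^{r-1}(\Std)$, where $\Sym^{-1}=0$.
\item[(M2)] If $\mathfrak h=C_2$ and every $\sigma_j$ is $\one$ or $\Std$, replace $\mathfrak h$ by $D_2$, keeping $\one$ and $\Std$.
\item[(M3)] If $\mathfrak h=C_3$ and every $\sigma_j$ is $\one$ or $\Std$, replace $\mathfrak h$ by $D_3$, keeping $\one$ and $\Std$.
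\end{enumerate}
Each operation preserves the formal character.

\begin{thm}\label{moves}
Two faithful multiplicity-free representations of complex semisimple Lie algebras have the same formal character if and only if they are joined by a finite chain of the operations \textup{(M0)--(M3)} and their inverses.
\end{thm}

\begin{remark}
The theorem fails as soon as one weight may have multiplicity two. The adjoint representation of $A_2$ has the same formal character as $(G_2,\Std\oplus\one)$, yet no operation or inverse operation changes it.
\end{remark}

The next theorem lists all representations with a given multiplicity-free formal character. With Galois representations in mind, we allow a center. Let $V$ be a real vector space spanned by a finite set $\Xi$. Give $V$ the inner product dual to the form $\sum_{\mu\in\Xi}\mu\otimes\mu$ on $V^*$, so that every linear symmetry of $\Xi$ is orthogonal. Fix a subspace $U\subset V$; for Q2 one takes $U=V$.

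A reduced root system $\Phi\subset V$ determines a reductive Lie algebra with Cartan subalgebra $V^*\otimes\C$. We say that $\Phi$ \emph{acts on} a finite set $X\subset V$ if $X$ is the set of weights of a semisimple multiplicity-free representation of this algebra. We call $\Phi$ \emph{admissible} if it spans $U$ and acts on $\Xi$. A representation is determined by its weights, so Q2 asks for the admissible systems.

Let $\Psi$ be the union of all admissible systems. It is a root system, possibly non-reduced (Lemma \ref{Psi}). This construction is a variant of one due to Yu \cite[\S3]{Yu16}, also used in \cite[\S2]{HY26}. Let $\Psi_1,\dots,\Psi_t$ be the irreducible components of $\Psi$. A \emph{fiber} of $\Psi_i$ is the orthogonal projection to $\R\Psi_i$ of a set $\Xi\cap(\mu+\Z\Psi_i)$ with $\mu\in\Xi$. Two orthogonal roots $\alpha,\beta$ \emph{commute on} $X$ if
\[\mu,\ \mu+\alpha,\ \mu+\beta\in X\quad\Longrightarrow\quad\mu+\alpha+\beta\in X.\]

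A \emph{subsystem} is a subset stable under its own reflections; it need not be closed. Every reduced subsystem of rank $m$ of $BC_m=\{\pm e_a,\pm2e_a,\pm e_a\pm e_b\}$ is a \emph{block system}: the coordinates are partitioned into blocks, and a block of size $j$ carries $B_j$, $C_j$ or $D_j$. We distinguish $B_1=\{\pm e_a\}$ from $C_1=\{\pm2e_a\}$. Writing $|x|$ for the number of non-zero coordinates of $x$, put
\[Y_k:=\{x\in\{0,\pm1\}^m:\ |x|\leq k\},\qquad X_k:=\{x\in Y_k:\ |x|\equiv k\bmod 2\}\qquad(1\leq k\leq m).\]

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|p{6.3cm}|}
\hline
$\Psi_i$ & non-zero fiber & allowed reduced subsystems of full rank\\ \hline
$A_m$ & $\bigwedge^k\Std$, $\Sym^k\Std$, $\Sym^k\Std^\vee$ & $A_m$\\
$D_m$ ($m\geq4$) & $\Std$, $\Spin^+$, $\Spin^-$ & all\\
$E_6$, $E_7$ & a minuscule orbit & all\\
$G_2$ & short roots and $0$ & all except the short $A_2$\\
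$F_4$ & short roots and $0$ & block systems with at most one $B$-block in one of the three subsystems $B_4$\\
$B_m$ ($m\geq3$) & $\{\pm\frac12\}^m$ & all\\
$B_m$ ($m\geq3$) & $Y_1$ & at most one $B$-block\\
$C_m$ ($m\geq2$) & $X_1$ & all\\
$C_m$ & $X_k$, $2\leq k\leq m-2$ & blocks $C_1$, and at most one $C_2$\\
$C_m$ & $X_k$, $k\geq\max(2,m-1)$ & blocks $C_1,C_2$; also $C_3$ if $k=m=3$\\
$BC_1$ & $\{-d,-d+1,\dots,d\}\subset\Z$ & all\\
$BC_m$ ($m\geq2$) & $Y_1$ & at most one $B$-block\\
$BC_m$ & $Y_k$, $2\leq k\leq m-1$ & blocks $C_1$, and at most one further block, which is $B_1$ or $C_2$\\
$BC_m$ ($m\geq2$) & $Y_m$ & blocks $B_1,C_1,C_2$\\ \hline
\end{tabular}
\medskip
\caption{A representation in the middle column stands for its set of weights.}\label{tab}
\end{table}

\begin{thm}\label{main}
Suppose that an admissible system exists.
\begin{enumerate}[(i)]
\item Every fiber of every $\Psi_i$ is $\{0\}$ or appears in Table \ref{tab}. No $\Psi_i$ is of type $E_8$.
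\item The admissible systems are exactly the unions $\bigsqcup_i\Phi_i$ of reduced subsystems $\Phi_i\subset\Psi_i$ of full rank such that
\begin{enumerate}[(a)]
\item $\Phi_i$ is allowed in Table \ref{tab} by every non-zero fiber of $\Psi_i$, and
\item roots belonging to different $\Phi_i$ commute on $\Xi$.
\end{enumerate}
\item The longest roots of the components $\Psi_i$ together form an admissible system.
\end{enumerate}
\end{thm}

The rectangular fibers in the table are those of rank one, the sets $\{\pm\frac12\}^m$ and $Y_m$, and $X_1$ for $m=2$. These rows give the list in \cite[Theorem 1.1]{HL26}. That list extends as follows.

\begin{cor}\label{irr}
A faithful representation of a semisimple Lie algebra has the formal character of an irreducible multiplicity-free representation if and only if it is an external tensor product of representations of the following kinds.
\begin{enumerate}[(a)]
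\item The restriction of an irreducible multiplicity-free representation of a simple Lie algebra to a semisimple subalgebra of the same rank.
\item $(A_1,\Sym^r(\Std)\oplus\Sym^{r-1}(\Std))$ with $r\geq1$, or $(B_2,\Std\oplus\Spin)$.
\item The sum of the standard representations of the factors in a product of algebras $C_j$, algebras $D_j$, and at most one $B_j$. Here $B_0=0$ is permitted, with $\Std=\one$.
\end{enumerate}
\end{cor}

For irreducible $\psi$ we can also allow higher multiplicities and any type.

\begin{thm}\label{mult}
Let $(\Lieg,\psi)=\bigotimes_{j=0}^s(\Lieg_j,\psi_j)$ be faithful and irreducible. Suppose that $\psi_0$ is multiplicity-free, and that for $j\geq1$ the algebra $\Lieg_j$ is simple and $\psi_j$ is not multiplicity-free. Then the faithful representations with the formal character of $\psi$ are the products $\bigotimes_{j=0}^s(\Lieg_j',\psi_j')$ in which $\psi_j'$ is faithful and has the formal character of $\psi_j$. For $j\geq1$, the root system $\Phi_j'$ of $\Lieg_j'$ is as follows.
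\begin{enumerate}[(i)]
\item Exactly the closed subsystems of full rank occur when $\Lieg_j$ is $A_m$ $(m\geq4)$, $E_6$, $E_7$ or $E_8$. The same holds when $\Lieg_j$ is $A_2$, $A_3$ or $D_m$ $(m\geq5)$ and $\psi_j$ is not fixed by the diagram automorphism.
\item If $\Lieg_j=B_m$ and the weights are not in $\Z^m$, exactly the block systems in $B_m$ occur.
\item Let $\Lieg_j=G_2$, with highest weight $a\omega_1+b\omega_2$, where $\omega_1$ is a short root. The closed subsystems of rank $2$ occur, the short $A_2$ occurs if and only if $a\equiv2\bmod3$, and nothing else occurs.
\item In the other cases $\Phi_j'$ is a subsystem of $G_2$ (for $A_2$), of $BC_m$ (for $B_m$), of $F_4$ (for $C_4,D_4,F_4$), or of $C_m$ (for $C_m,D_m$ with $m=3$ or $m\geq5$).
\end{enumerate}
\end{thm}

Hui and Yu determined which subsystems occur in (iv) for $A_2$ and $A_3$. Together with their result, Corollary \ref{irr} and Theorem \ref{mult} answer Q1 for all irreducible $\psi$ having no factor that falls under (iv) and is of type $B$, $C$, $D_m$ $(m\geq 4)$ or $F_4$. For those factors we only bound the list of candidates.

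\subsection{Application to Galois representations}
\subsubsection{}
Let $K$ and $E$ be number fields, and let $\{\rho_\lambda:\Gal_K\to\GL_n(\overline E_\lambda)\}$ be a semisimple $E$-rational compatible system. We use the terminology of \cite[\S3.2]{HL26}. Let $\bG_\lambda\subset\GL_{n,\C}$ be the Zariski closure of the image of $\rho_\lambda$, transported by an isomorphism $\overline E_\lambda\simeq\C$.\medskip

\noindent\textbf{Q3}. Is the conjugacy class of $\bG_\lambda$ in $\GL_{n,\C}$ independent of $\lambda$?\medskip

By results of Serre \cite{Ser81} and Hui \cite{Hui13}, after conjugation all $\bG_\lambda^\circ$ share a maximal torus $\bT$, and their derived groups share a maximal torus $\bT^{\mathrm{ss}}\subset\bT$. Let $\Xi\subset V:=X^*(\bT)\otimes\R$ be the weights of $\C^n$. Let $U$ be the orthogonal complement of the characters trivial on $\bT^{\mathrm{ss}}$. The root system $\Phi_\lambda$ of $\bG_\lambda^\circ$ spans $U$.

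If $\Xi$ is multiplicity-free, as it is for every regular system, then all $\Phi_\lambda$ are admissible for the same pair $(\Xi,U)$. So Theorem \ref{main} describes all ways in which $\bG_\lambda^\circ$ could vary. In particular, if each $\Psi_i$ is of type $A$, then $\Phi_\lambda=\Psi$ for all $\lambda$, and Q3 holds for the identity components over any number field.

\subsubsection{}
Over totally real fields we can say more.

\begin{thm}\label{galois}
Let $K$ be totally real, and let $\{\rho_\lambda\}$ be a connected, regular, strictly compatible system of $K$. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item Each component of $\Psi$ is of type $A$ or $BC_1$.
\item For some $\lambda_0$, the group $\bG_{\lambda_0}$ is irreducible and of type $A$, and $(A_3,\bigwedge^2\Std)$ is not one of the external tensor factors of its tautological representation.
\end{enumerate}
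Then the conjugacy class of $\bG_\lambda$ in $\GL_{n,\C}$ is independent of $\lambda$. In case \textup{(b)}, $\rho_\lambda$ is irreducible for all $\lambda$ and residually irreducible for almost all $\lambda$.
\end{thm}

\begin{remark}
Case (a) contains \cite[Theorem 1.8]{HL26}: under the hypotheses made there, all roots lie on the axes of the rectangular set of weights. Case (b) removes the condition on lengths from \cite[Corollary 1.10]{HL26}. It also improves \cite[Theorem 1.9]{HY26}, which requires that none of $4,6,9$ divide $n$; our excluded factor can appear only if $6\mid n$. For reducible rectangular systems we do not remove the condition on lengths.

Lee \cite[\S1]{Lee26} reports an announcement by OpenAI that the isomorphism class of $\bG_\lambda^\circ$ is independent of $\lambda$ for systems that are pure and integral up to twist. We do not use this, and we assume neither purity nor integrality. The isomorphism class and the formal character do not determine the conjugacy class in general. For instance, the representations $\Sym^2\otimes(\Sym^2\oplus\Std)$ and $\Sym^4\otimes(\Std\oplus\one)$ of $\mathrm{PGL}_2\times\mathrm{SL}_2$ have the same formal character.
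\end{remark}

\subsection{Organization of the article}
Section 2 is representation theoretic. Its main tools are a gluing lemma (\S\ref{s:acts}) and a bound on the weights obtained from two different product structures on the same set (\S\ref{s:bound}). We establish Table \ref{tab} in \S\S\ref{s:class}--\ref{s:exc}, and deduce the results of \S1.1 in \S\S\ref{s:main}--\ref{s:mult}. Section 3 proves Theorem \ref{galois} by the method of auxiliary compatible systems of \cite{HL26}, with orthogonal representations of higher dimension as in \cite{Lee26}.

\section{Classification of multiplicity-free formal characters}
\subsection{Root systems acting on a set}\label{s:acts}

\begin{thm}[{\cite[Theorem 4.6.3]{How92}}]\label{howe}
The non-trivial irreducible multiplicity-free representations of simple Lie algebras are the following: $\bigwedge^k\Std$, $\Sym^k\Std$ and $\Sym^k\Std^\vee$ for $A_m$; $\Std$ and $\Spin$ for $B_m$; $\Std$ for $C_m$, and the last fundamental representations of $C_2$ and $C_3$; $\Std$ and $\Spin^\pm$ for $D_m$; the minuscule representations of $E_6$ and $E_7$; and the $7$-dimensional representation of $G_2$.
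\end{thm}

A \emph{$\Phi$-slice} of $X$ is a non-empty set $X\cap(\mu+\Z\Phi)$. Two irreducible representations whose highest weights are congruent modulo $\Z\Phi$ share the smallest dominant weight of that class. Hence $\Phi$ acts on $X$ if and only if each $\Phi$-slice is the set of weights of an irreducible multiplicity-free representation. In that case each slice is connected by steps along roots, and it is a product with respect to any orthogonal decomposition of $\Phi$. Moreover, every closed subsystem of $\Phi$ acts on $X$.

The system $\{\pm\alpha\}$ acts on $X$ exactly when $X$ is \emph{$\alpha$-saturated}. This means that for all $\mu\in X$ we have $\langle\mu,\alpha^\vee\rangle\in\Z$, and $\mu-k\alpha\in X$ for all integers $k$ between $0$ and $\langle\mu,\alpha^\vee\rangle$.

\begin{lemma}\label{glue}
Let $\Phi_1,\dots,\Phi_t$ be mutually orthogonal root systems acting on $X$. Their union $\Phi$ acts on $X$ if and only if roots from different $\Phi_i$ commute on $X$.
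\end{lemma}

\begin{proof}
Necessity follows from the product structure of the slices. Conversely, let $Y$ be a $\Phi$-slice. By moving inside a $\Phi_i$-slice for each $i$ in turn, we can join any point of $Y$ to the point whose components are the smallest dominant weights in their classes. So $Y$ is connected by steps along roots.

Let $S_j(\nu)$ be the $\Phi_j$-slice through $\nu$. Suppose $\nu,\nu+\alpha\in Y$ with $\alpha\in\Phi_i$ and $i\neq j$. Commutation and the connectedness of $S_j(\nu)$ give $S_j(\nu)+\alpha\subset S_j(\nu+\alpha)$. Using $-\alpha$ gives equality. So the projection $P_j$ of $S_j(\nu)$ to $\R\Phi_j$ is the same for all $\nu\in Y$. Therefore $Y$ is $\prod_jP_j$, translated by a vector orthogonal to $\Phi$, and this is the set of weights of a tensor product.
\end{proof}

Call $\alpha$ \emph{small} on $X$ if $X$ is $\alpha$-saturated and $|\langle\mu,\alpha^\vee\rangle|\leq1$ for all $\mu\in X$. A small root $\alpha$ commutes with every $\beta\perp\alpha$. Indeed, $\mu,\mu+\alpha\in X$ forces $\langle\mu,\alpha^\vee\rangle=-1$, and then $\mu+\alpha+\beta=s_\alpha(\mu+\beta)$.

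\begin{lemma}\label{Psi}
The set $\Psi$ is a root system, $\Xi$ is saturated for all its roots, and each root is a difference of two elements of $\Xi$.
\end{lemma}

\begin{proof}
Each $\alpha\in\Psi$ lies in an admissible system, so $\Xi$ is $\alpha$-saturated. Since $\Xi$ spans $V$, some $\mu\in\Xi$ has $\langle\mu,\alpha^\vee\rangle>0$, and then $\mu-\alpha\in\Xi$. Hence $\Psi$ is finite and $\langle\Psi,\alpha^\vee\rangle\subset\Z$. The reflection $s_\alpha$ preserves $\Xi$ and $U$, so it permutes the admissible systems and preserves $\Psi$.
\end{proof}

\subsection{A bound on the weights}\label{s:bound}

\begin{lemma}\label{key}
Let $e_1,\dots,e_m\in V$ be orthogonal vectors of equal length, with corresponding coordinates $x_1,\dots,x_m$. Let $X\subset V$ be stable under permuting these coordinates. Suppose that $\{\pm e_1\pm e_2\}$ acts on $X$, and that some block system with at least two blocks acts on $X$. Then $|x_a|+|x_b|\leq1$ for all $x\in X$ and $a\neq b$.
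\end{lemma}

\begin{proof}
The root lattice of the block containing $a$ contains $2e_a$. So if $a$ and $b$ lie in different blocks, the product structure gives, for all signs $\epsilon,\epsilon'$,
\begin{equation}\label{exch}
x,\ x+2\epsilon e_a+2\epsilon'e_b\in X\quad\Longrightarrow\quad x+2\epsilon'e_b\in X.
\end{equation}
By symmetry, \eqref{exch} holds for $(a,b)=(1,2)$.

A slice of $\{\pm e_1\pm e_2\}$ is a rectangle given by $x_1+x_2\in Z_p$ and $x_1-x_2\in Z_q$. Let $x$ be its corner $(p,q)$. If $p\geq2$, the rectangle contains $x-2e_1-2e_2$, so $x-2e_2\in X$ by \eqref{exch}. This point lies in the same slice, but its value of $x_1-x_2$ is $q+2$, which is impossible. If $q\geq2$, the point $x-2e_1+2e_2$ gives $x+2e_2\in X$, which is impossible in the same way. Hence $p,q\leq1$. The lemma follows by symmetry.
\end{proof}

\begin{lemma}\label{D4}
Let $\Delta\subset V$ be a root system of type $D_4$. Suppose $X$ is saturated for all roots of $\Delta$, and any two orthogonal roots of $\Delta$ commute on $X$. Then all roots of $\Delta$ are small on $X$.
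\end{lemma}

\begin{proof}
Write $\Delta=\{\pm e_a\pm e_b\}$. By Lemma \ref{glue}, the system with two $D_2$-blocks acts on $X$. Now apply Lemma \ref{key}.
\end{proof}

The next two subsections prove the following result.

\begin{prop}\label{local}
Let $R$ be an irreducible root system, and let $X\neq\{0\}$ be a non-empty finite subset of $\R R$ lying in one coset of $\Z R$. Suppose that $R$ is a union of reduced subsystems of full rank that act on $X$. Then $(R,X)$ appears in Table \ref{tab}, and the last column lists exactly the reduced subsystems of full rank that act on $X$.
\end{prop}

Under these hypotheses, $X$ is saturated for all roots of $R$ and stable under its Weyl group $W$. In the proof, every subsystem called $\Phi$ is reduced and of full rank.

\subsection{Classical components}\label{s:class}
If $R=A_m$, the only $\Phi$ is $R$, and Theorem \ref{howe} applies. If $R=BC_1$, then $X$ is a symmetric interval in $\Z$, and both $B_1$ and $C_1$ act on it.

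\subsubsection{}
Now let $R$ be $B_m$ $(m\geq3)$, $C_m$ or $BC_m$ $(m\geq2)$, or $D_m$ $(m\geq4)$. Then $X\subset\Z^m\cup(\Z+\frac12)^m$, and $X\subset\Z^m$ for $C_m$ and $BC_m$.

Some $\Phi$ with at least two blocks acts on $X$. To see this, take a $\Phi$ acting on $X$ that contains $e_1$ if $R=B_m$, and contains $2e_1$ if $R$ is $C_m$ or $BC_m$. If it has a single block, pass to the closed subsystem $B_1\times D_{m-1}\subset B_m$, $C_1^m\subset C_m$ or $D_2\times D_{m-2}\subset D_m$.

Suppose first that some $\Phi$ acting on $X$ has a block $B_j$ or $D_j$ with $j\geq2$. After a permutation, $\{\pm e_1\pm e_2\}$ is closed in $\Phi$. Lemma \ref{key} gives
\begin{equation}\label{smallX}
X\subset\{0,\pm e_a\}\cup\{\pm\tfrac12\}^m.
\end{equation}
As $X$ is saturated and lies in one coset of $\Z R$, it is one of the following: the set of weights of $\Std$ or $\Spin^\pm$ for $D_m$; $Y_1$ or $\{\pm\frac12\}^m$ for $B_m$; $X_1$ for $C_m$; and $Y_1$ for $BC_m$.

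Otherwise, take a $\Phi$ acting on $X$ that contains $e_1+e_2$. This root lies in a block $C_j$ with $j\geq2$, so $R$ is $C_m$ or $BC_m$. By Theorem \ref{howe}, the coordinates in that block take values in $\{0,\pm1\}$ on $X$. By symmetry, $X\subset\{0,\pm1\}^m$, and membership in $X$ depends only on $|x|$. Saturation for $e_a+e_b$ allows us to lower $|x|$ by $2$, and saturation for $e_a$ allows us to lower it by $1$. Hence $X=X_k$ if $R=C_m$, and $X=Y_k$ if $R=BC_m$.

\subsubsection{}
We verify the last column of the table. All subsystems of $D_m$ are closed, so they all act. Any block system in $B_m$ acts on $\{\pm\frac12\}^m$ by the tensor product of the spin representations. Any block system in $C_m$ acts on $X_1$ by the sum of the standard representations. The same sum, with $\one$ added if there is no $B$-block, gives an action on $Y_1$ whenever there is at most one $B$-block. Two $B$-blocks are impossible, since $e_a$ and $e_b$ do not commute on $Y_1$.

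Let $X$ be $X_k$ or $Y_k$ with $k\geq2$. Since \eqref{smallX} fails, there is no block $B_j$ or $D_j$ with $j\geq2$. By Theorem \ref{howe}, no point of $X$ may have two or more non-zero coordinates in a block $C_j$ with $j\geq4$. Nor may it have exactly two in a block $C_3$. This excludes all blocks $C_j$ with $j\geq3$, except when $X=X_3$ and $m=3$. In that case $X$ is the set of weights of the last fundamental representation of $C_3$.

A single block $C_1$ or $C_2$ acts on $X$, and a single block $B_1$ acts on $Y_k$. The roots $2e_a$ are small. So by Lemma \ref{glue}, every $\Phi$ made of such blocks acts if at most one block differs from $C_1$. Every such $\Phi$ acts on the product $Y_m=\{0,\pm1\}^m$. If $k\geq m-1$, then $X_k$ is a full parity class in $Y_m$. It is then a union of slices of $Y_m$ for any system of $C_1$- and $C_2$-blocks, so these systems act on $X_k$.

In the remaining cases, suppose that two blocks differ from $C_1$. Let their sizes be $p,q\in\{1,2\}$, and let $\alpha,\beta$ be the roots obtained by summing the basis vectors of each block. Choose $\mu\in\{0,\pm1\}^m$ vanishing on both blocks, with
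\[|\mu|=k-2\ \text{ if }X=X_k,\ k\leq m-2;\qquad|\mu|=\max(0,k+1-p-q)\ \text{ if }X=Y_k,\ k\leq m-1.\]
The bounds on $k$ make this possible. Then $\mu,\mu+\alpha,\mu+\beta\in X$, but $|\mu+\alpha+\beta|>k$. So $\Phi$ does not act on $X$.

\subsection{Exceptional components}\label{s:exc}
\subsubsection{}
Let $R$ be $E_6$, $E_7$ or $E_8$. Any $\Phi$ acting on $X$ contains two orthogonal roots. They form a closed subsystem together with their negatives, so they commute on $X$. The roots orthogonal to a given root form the irreducible system $A_5$, $D_6$ or $E_7$ respectively. Thus $W$ is transitive on pairs of orthogonal roots, and all such pairs commute.

Each root lies in a subsystem $D_4$, so all roots are small by Lemma \ref{D4}. Hence $X$ is a minuscule orbit, and $R\neq E_8$. Every $\Phi$ is closed in $R$ and therefore acts on $X$.

\subsubsection{}
Let $R$ be $F_4$ or $G_2$. Then $X=-X$, and by saturation $X$ contains $0$ and all short roots. No system $S$ of type $A_2$ formed by short roots acts on $X$. Indeed, the $S$-slice through $0$ would contain $S$ and be stable under $-1$, whereas no representation of $A_2$ in Theorem \ref{howe} is self-dual.

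Let $R=F_4$, and let $\Phi$ act on $X$. The short roots form three orthogonal frames of eight roots each, permuted transitively by $W$. Two short roots from different frames generate a short $A_2$, which is closed in $R$. So the short roots of $\Phi$ lie in one frame, and $\Phi$ is a block system in the $B_4$ formed by that frame and the long roots.

The short roots of $R$ form a system of type $D_4$, as do the long roots. In each of the two, $W$ is transitive on orthogonal pairs. If $\Phi$ had two $B$-blocks, two orthogonal short roots would commute, and Lemma \ref{D4} would make every short root $\alpha$ small. This is false, because $\alpha\in X$.

So $\Phi$ has at most one $B$-block, and hence contains a closed $D_2$ of long roots. By Lemma \ref{D4}, all long roots are small. Thus $X$ consists of $0$ and the short roots. Conversely, this set is the formal character of $(B_4,\Std\oplus\Spin)$, and block systems with at most one $B$-block are closed in $B_4$.

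\subsubsection{}
Let $R=G_2$. The possible $\Phi$ are $G_2$, the long $A_2$, the short $A_2$, and the conjugates of $\{\pm\alpha,\pm\beta\}$, where $\alpha$ is long, $\beta$ is short and $\alpha\perp\beta$. Some $\Phi$ acting on $X$ contains a short root, and it is not the short $A_2$. Hence $\{\pm\alpha,\pm\beta\}$ acts on $X$.

In the coordinates $u=\langle\cdot,\beta^\vee\rangle$ and $v=\langle\cdot,\alpha^\vee\rangle$, the root lattice is given by $u\equiv v\bmod2$. So
\[X=(Z_p\times Z_q)\cup(Z_r\times Z_s),\qquad p,q\text{ even},\quad r,s\text{ odd}.\]
Saturation for the short root $(1,1)$ gives $(r-1,s-1)\in X$. Thus $|u|\leq p+1$ and $|v|\leq q+1$ on $X$.

The functionals $(u+3v)/2$ and $(u+v)/2$ are $W$-conjugate to $u$ and $v$ respectively. Evaluating them at $(p,q)$ gives $3q-2\leq p\leq q+2$, so $q\leq2$. If $q=2$, then $p=4$, and the two functionals take the values $5$ and $3$ at $(p,q)$. This forces $(r,s)=(5,3)$, where $(u+3v)/2=7>p+1$, a contradiction.

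So $q=0$, the long roots are small, and $X$ consists of $0$ and the short roots. This is the formal character of the $7$-dimensional representation, and every $\Phi$ other than the short $A_2$ is closed. Proposition \ref{local} is proved.\qed

\subsection{Proof of Theorem \ref{main}(i),(ii)}\label{s:main}
An admissible system $\Phi$ spans $U$, so each $\Phi_i:=\Phi\cap\Psi_i$ has full rank in $\Psi_i$. A subsystem of $\Psi_i$ acts on $\Xi$ if and only if it acts on every fiber of $\Psi_i$. Since $\Psi_i$ is the union of the systems $\Phi_i$, Proposition \ref{local} applies to each non-zero fiber. Such a fiber exists because $\Xi$ spans $V$. This proves (i). It also shows that condition (ii)(a) says exactly that $\Phi_i$ acts on $\Xi$. Now (ii) is Lemma \ref{glue}.\qed

\subsection{Proofs of Theorem \ref{moves} and Theorem \ref{main}(iii)}
It suffices to join any admissible $\Phi$ to the system of longest roots by a chain of operations passing through admissible systems. We change one component $\Phi_i$ at a time. Passing to a closed subsystem of full rank is (M0).

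To enlarge $\Phi_i$ we use the following observation. Let $\Theta\subset\Psi_i$ be allowed by all fibers, and suppose that each root of $\Theta$ is small on $\Xi$ or is $W(\Psi_i)$-conjugate to a root of $\Phi_i$. Then replacing $\Phi_i$ by $\Theta$ preserves admissibility. Indeed, $W(\Psi_i)$ preserves $\Xi$ and fixes the other components, so condition (ii)(b) of Theorem \ref{main} still holds.

\emph{Types $A$, $D$, $E$.} Enlarge $\Phi_i$ to $\Psi_i$, in which it is closed.

\emph{Type $G_2$.} If $\Phi_i$ is not the long $A_2$, it has roots of both lengths. Enlarge it to $G_2$, and then restrict to the long $A_2$.

\emph{Types $B_m$ and $F_4$.} Here $\Phi_i$ is a block system in some $B_m$ with $m\geq3$. Suppose it has at least two $B$-blocks. Then $\Psi_i=B_m$, all fibers are $\{0\}$ or $\{\pm\frac12\}^m$, and all roots of $\Psi_i$ are small. Restrict each block $B_j$ with $j\geq2$ to $D_j$. If two blocks $B_1$ remain, enlarge them to $B_2$. This is the inverse of (M2), because $(B_2,\Spin)=(C_2,\Std)$ and the short roots of $C_2$ form $D_2$. Then restrict this $B_2$ to its long roots.

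By repeating this, we may assume that $\Phi_i$ has at most one $B$-block. It is then closed in $B_m$ and contains a long root. If it has no $B$-block, enlarge it to $D_m$. Otherwise, enlarge it to $B_m$ and restrict to $D_m$.

\emph{Types $C_m$ and $BC_m$.} All coordinates of the weights are integers. Restrict each block $B_j$ with $j\geq2$ to $D_j$, and turn each $B_1$ into $C_1$ by (M1). If a $D$-block is present, the table shows that all fibers lie in $Y_1$. So that block acts only through $\one$ and $\Std$. Restrict it to a product of blocks $D_2$ and $D_3$, and turn these into $C_2$ and $C_3$ by the inverses of (M2) and (M3). Finally, restrict each $C_j$ to $C_1^j$.

In every case we have reached the longest roots of $\Psi_i$.\qed

\subsection{Proof of Corollary \ref{irr}}\label{s:irr}
The representations in (b) have the formal characters of $\Sym^{2r}(\Std)$ and of $\Sym^2(\Std)\otimes\Sym^2(\Std)$. Those in (c) have the formal character of the standard representation of some $C_m$ or $B_m$. This proves sufficiency.

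Conversely, suppose that $\Xi$ is a single slice for an admissible system $\Phi^0$. Then each $\Psi_i$ has a unique fiber, and $\Xi$ is the product of these fibers. So the representation attached to any admissible system is an external tensor product over $i$. Since the roots of $\Psi$ are differences of weights,
\begin{equation}\label{lattice}
\Z\Phi^0_i=\Z\Psi_i\quad\text{for all }i.
\end{equation}
By the table, \eqref{lattice} excludes $F_4$ and the fibers $Y_k$ with $2\leq k\leq m-1$. For $X_k$ with $k\geq2$, it forces $\Phi_i^0=C_m$, and then all allowed systems are closed in $C_m$. This case and the types $A,D,E,G_2$ therefore give (a).

The fiber $\{\pm\frac12\}^m$ gives a tensor product over the blocks, with factors as in (a). The type $BC_1$ and the fiber $Y_m$ give tensor products of factors as in (a) and (b). The fibers $X_1$ and $Y_1$ give (c).\qed

\subsection{Proof of Theorem \ref{mult}}\label{s:mult}
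\subsubsection{}
The first step is close to \cite[\S4]{LP90} and \cite[\S2.2]{HY26}. Define the inner product from $\Xi$ as before, now counting multiplicities. The differences of weights generate the root lattice $Q$ of $\Lieg$. So any root $\alpha$ of $\Lieg'$ satisfies $\alpha\in Q$ and $\langle Q,\alpha^\vee\rangle\subset\Z$.

A Euclidean lattice is uniquely an orthogonal sum of indecomposable sublattices \cite{Kne54}. For $Q$, these are the lattices $\Z e_a$ coming from the factors $B_m$ $(m\geq1)$, and the root lattices of the other simple factors. The reflection $s_\alpha$ permutes them. As $s_\alpha-1$ has rank one, either $\alpha$ lies in one of them, or $s_\alpha$ exchanges two summands $\Z e$ and $\Z e'$.

Suppose that $e$ and $e'$ belong to different simple factors, with characters $F(x_1,\dots,x_m)$ and $F'(y_1,\dots,y_{m'})$. Invariance under $s_\alpha$ gives
\[F(x_1,x_2,\dots)F'(y_1,y_2,\dots)=F(y_1,x_2,\dots)F'(x_1,y_2,\dots).\]
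So $F$ is a function of $x_1$ times a function of the other variables. By symmetry $F=\prod_af(x_a)$, where $f$ has leading coefficient $1$, and the highest weight is $(d,\dots,d)$. The coefficient of $(x_1\cdots x_{m-1})^d$ in $F$ is $f(x_m)$. It is also the $e_m$-string through the highest weight, which is multiplicity-free. Hence $F$ is multiplicity-free, and so is $F'$. Both factors therefore belong to $\Lieg_0$.

It follows that $\Lieg'=\prod_j\Lieg_j'$, compatibly with the decomposition of $\Lieg$. The formal character of $\psi_j$ is a virtual character of $\Lieg_j'$. A positive multiple of it is the character of $\psi'|_{\Lieg_j'}$, so it is the character of a representation $\psi_j'$. Comparing characters gives $\psi'=\bigotimes_j\psi_j'$.

\subsubsection{}
Let $Q_j$ be the root lattice of $\Lieg_j$, with $j\geq1$. The non-zero $\alpha\in Q_j$ with $\langle Q_j,\alpha^\vee\rangle\subset\Z$ form the largest root system with root lattice $Q_j$. By the classification of root systems, this is $BC_m$ for the lattice $\Z^m$, $G_2$ for $A_2$, $F_4$ for $D_4$, and $C_m$ for $D_m$ with $m=3$ or $m\geq5$. For the remaining lattices $A_m$ and $E_m$ it is the usual root system. This gives (iv).

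It also gives (i). Subsystems of simply laced systems are closed, and for $A_2$, $A_3$ and $D_m$ $(m\geq5)$ the reflections in the additional roots induce the diagram automorphism.

In (ii), integrality excludes the roots $2e_a$. Weyl's formula gives the classical identity
\[\chi^{B_m}_{\mu+(\frac12,\dots,\frac12)}=\chi^{C_m}_\mu\cdot\prod_a\bigl(x_a^{1/2}+x_a^{-1/2}\bigr).\]
Restrict $\chi_\mu^{C_m}$ to a product of $C$-blocks, and apply the identity to each block. This shows that every system of $B$-blocks occurs. The other block systems in $B_m$ are closed subsystems of these.

\subsubsection{}
For (iii), let $S$ and $L$ be the short and long $A_2$, with Weyl denominators $\Delta_S$ and $\Delta_L$. The character $\chi$ of $\psi_j$ is that of a representation of $S$ if and only if $\chi\Delta_S$ has non-negative coefficients at all strictly $S$-dominant weights.

Suppose $a\equiv2\bmod3$. The system $L\cup3S$ is of type $G_2$, with fundamental weights $\omega_2$ and $3\omega_1$. The vector $(a+1)\omega_1+(b+1)\omega_2$ is a strictly dominant weight for it. Weyl's formula gives $\chi\Delta_S=\chi'\Delta_{3S}$ for an irreducible character $\chi'$ of $L\cup3S$. As $3S$ is closed in this system, the required coefficients are non-negative.

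In general, use the fundamental weights of $L$ as coordinates, so that $\omega_1=(1,0)$ and $\omega_2=(1,1)$. Weyl's formula gives
\[\chi\Delta_S=\chi^L_{(a+b+1,\,b)}-\chi^L_{(b,\,a+b+1)}.\]
If $a\not\equiv2\bmod3$, the two terms are supported on different cosets of $\Z L$. If $a\equiv1$, the second contains the weight $\omega_1$. If $a\equiv0$, it contains $2\omega_1$, because $(a,b)\neq(0,0)$. Both weights are strictly $S$-dominant, so $S$ does not occur.\qed

\section{$\lambda$-independence of algebraic monodromy groups}
\subsection{Results on compatible systems}
We use the following known facts. The coefficient field $E$ is enlarged whenever necessary.
\begin{enumerate}[(A)]
\item \cite[Theorem 3.12, Corollary 3.13]{HL26} Let $\hat\bG_\lambda\subset\prod_i\GL_{n_i,\C}$ be the algebraic monodromy groups of a direct sum of semisimple compatible systems. Consider a maximal torus of $\hat\bG_\lambda$ together with the maximal torus of the derived group that it contains. The $\prod_i\GL_{n_i,\C}$-conjugacy class of this pair is independent of $\lambda$. If the projection of $\hat\bG_\lambda$ to the first factor is injective for one $\lambda$, it is injective for all $\lambda$.
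\item \cite[Corollary 3.9]{Hui18} Connected reductive subgroups of $\GL_{n,\C}$ with a common maximal torus and the same roots are conjugate.
\item \cite[Proposition 4.2(a)]{Lee26} Let $\{r_\lambda\}$ be a semisimple strictly compatible system of a totally real field $K$. The following holds for all $\lambda$ above a set of rational primes of density one. Let $\sigma\subset r_\lambda$ be regular and irreducible, with connected semisimple algebraic monodromy group preserving a non-degenerate symmetric form. Then $\sigma$ is part of a strictly compatible system of $K$, and over a finite totally real extension it is attached to a regular algebraic polarized cuspidal automorphic representation. (This rests on \cite[Theorem C]{BLGGT14}.)
\item \cite{BH25} The Galois representations attached to a regular algebraic cuspidal automorphic representation of $\GL_3$ over a totally real field are irreducible for all $\lambda$.
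\item \cite[\S1.4]{Ser79} Suppose $\rho_\lambda$ is Hodge--Tate. For each embedding $\tau$ of $K$ there is a cocharacter $h_\tau$ of $\bT$ with the following property. For every representation $r$ of $\bG_\lambda$, the $\tau$-Hodge--Tate numbers of $r\circ\rho_\lambda$ are the values of $h_\tau$ on the weights of $r$.
\end{enumerate}

\subsection{Auxiliary compatible systems}
Let $K$ be totally real, and let $\{\rho_\lambda\}$ be connected, regular and strictly compatible. By (E), each $h_\tau$ is injective on the multiset $\Xi$. So $\Xi$ is multiplicity-free, and by Lemma \ref{Psi} no root of $\Psi$ vanishes on $h_\tau$.

Choose a prime $\lambda_1$ as in (C) for the system $\{\End(\rho_\lambda)\}$. Call an irreducible constituent $\sigma$ of $\End(\rho_{\lambda_1})$ \emph{good} if it is orthogonal and multiplicity-free, has semisimple monodromy, and any two of its weights differ by a multiple of a root of $\Psi$. The adjoint representation of any $A_1$-factor of $\bG_{\lambda_1}$ is good.

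\begin{prop}\label{aux}
The groups $\bG_\lambda$ can be conjugated so that they share $\bT^{\mathrm{ss}}\subset\bT$ and the following assertions hold for all $\lambda$.
\begin{enumerate}[(i)]
\item $\Phi_\lambda$ acts on the set of weights of every good $\sigma$.
\item If $\{\pm\alpha\}$ is a component of $\Phi_{\lambda_1}$, then it is a component of $\Phi_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
A good $\sigma$ is regular by (E). By (C), it is the member at $\lambda_1$ of a compatible system $\{\phi^\sigma_\lambda\}$. Apply (A) to $\rho_\lambda\oplus\bigoplus_\sigma\phi_\lambda^\sigma$. The projection $\hat\bG_\lambda\to\bG_\lambda$ is an isomorphism at $\lambda_1$, hence at every $\lambda$. After conjugation, the $\hat\bG_\lambda$ share their maximal tori, and so do their derived groups. Then $\phi_\lambda^\sigma$ is a representation of $\bG_\lambda$ with the same $\bT$-weights as $\sigma$. This proves (i).

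For (ii), take $\sigma$ with weights $0,\pm\alpha$. By (C) and (D), $\phi^\sigma_\lambda$ is irreducible for all $\lambda$. Its weights are therefore connected by roots, so $\alpha\in\Phi_\lambda$. Every reflection in a root of $\Phi_\lambda$ preserves $\{0,\pm\alpha\}$, so all roots other than $\pm\alpha$ are orthogonal to $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{galois}}
\subsubsection{}
Normalize the groups as in Proposition \ref{aux}. By (B), it suffices to prove that $\Phi_\lambda\cap\Psi_i=\Phi_{\lambda_1}\cap\Psi_i$ for all $\lambda$ and $i$. If $\Psi_i$ is of type $A$, both sides equal $\Psi_i$. If $\Phi_{\lambda_1}\cap\Psi_i$ is a union of components of rank one, the equality follows from Proposition \ref{aux}(ii) and a comparison of ranks. This proves case (a).

\subsubsection{}
In case (b), $\Xi$ is a single $\Phi_{\lambda_0}$-slice. So it is a translate of the product of its fibers, and \eqref{lattice} holds with $\Phi^0=\Phi_{\lambda_0}$. Let $\Psi_i$ be a component not of type $A$ or $BC_1$. Since $\Phi^0_i$ is of type $A$, equation \eqref{lattice} and Table \ref{tab} exclude the types $D$, $E$, $F_4$ and $G_2$.

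If $\Psi_i=C_m$, then \eqref{lattice} forces a single block. It must be $D_2$ or $D_3$, with fiber $X_1$. The case $D_3$ is the excluded factor $(A_3,\bigwedge^2\Std)$. We rewrite the case $D_2\subset C_2$ as $B_1^2\subset B_2$, with fiber $\{\pm\frac12\}^2$.

If $\Psi_i$ is $B_m$ or $BC_m$, then \eqref{lattice} forces all blocks to be $B$-blocks, hence equal to $B_1$. Thus in every case $\Phi^0_i=B_1^m$ with $m\geq2$, and the fiber is $\{\pm\frac12\}^m$ or $Y_m$.

We claim that every block of $\Phi_{\lambda_1}\cap\Psi_i$ is $B_1$. The connected center of $\bG_{\lambda_1}$ acts by scalars, since $\Xi$ lies in one coset of $U$. The representation attached to the fiber is a tensor product over the blocks. So $\End(\rho_{\lambda_1})$ contains the endomorphisms of each block's tensor factor. By the table, a block other than $B_1$ is one of the following, and in each case we obtain a good $\sigma$.
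\begin{itemize}
\item A block $B_j$ or $D_j$ with $j\geq2$, acting by $\Spin$. Take $\sigma=\Std\subset\End(\Spin)$. Its weights are the $\pm e_a$ in the block, together with $0$ for $B_j$.
\item A block $C_2$, acting by the sum of its representations of dimensions $4$ and $5$. Take for $\sigma$ the $5$-dimensional representation, which occurs in the endomorphisms of the $4$-dimensional one. Its weights are $0$ and $\pm e_a\pm e_b$.
\item A block $C_1$. Take for $\sigma$ the adjoint representation, with weights $0$ and $\pm2e_a$.
\end{itemize}
By Proposition \ref{aux}(i) at $\lambda_0$, the system $B_1^m$ acts on the weights of $\sigma$. In the first case, saturation makes $0$ a weight, and commutation then makes $e_a+e_b$ a weight. In the other two cases, saturation makes $e_a$ a weight. Each conclusion is false, and the claim follows.

So $\Phi_{\lambda_1}\cap\Psi_i$ is a union of components of rank one, and the conjugacy class of $\bG_\lambda$ is independent of $\lambda$. In particular, every $\rho_\lambda$ is irreducible and of type $A$.

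Finally, a regular system can be taken to have values in $\GL_n(E_\lambda)$ \cite[Lemma 5.3.1]{BLGGT14}. In such a strictly compatible system, irreducible subrepresentations of type $A$ are residually irreducible for almost all $\lambda$, by results of Hui recalled in \cite[Theorem 3.7(i), Proposition 3.8]{HL26}.\qed

\end{document}
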